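\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}[thm]
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Generalized scalar field cosmologies: sharp late-time expansion laws for arbitrary analytic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
FLRW and Bianchi I models are studied for any number of scalar fields with a non-negative potential and an arbitrary coupling to a perfect fluid. A virial inequality with optimal constant is proved for every real-analytic potential. It shows that near a Minkowski vacuum, however degenerate, the mean pressure of the fields is asymptotically non-negative. In flat, open and Bianchi I models, an expanding solution with bounded fields then either converges to a de Sitter point or satisfies $1/3\le\liminf tH\le\limsup tH\le 2/q$, where $q$ is the least of $3$ and the dilution exponents of the other sources. For $q<3$ the dominant source and the exact expansion law are found. Closed models with $\gamma>2/3$ cannot remain near a Minkowski vacuum. Earlier one-field theorems follow as corollaries. Examples show that both bounds are attained, and a counterexample shows that smoothness cannot replace analyticity.
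\end{abstract}

\section{Introduction}

Scalar fields enter cosmology through inflation, scalar-tensor gravity and the conformal frame of $F(R)$ gravity. Their potential $V$ and their coupling $\chi$ to matter are seldom known, so late-time statements that do not depend on the form of these functions are of particular value.

In \cite{Mir}, one minimally coupled field with a non-negative potential was considered, and the matter density and the field velocity were shown to tend to zero. In \cite{GGM}, the stability of minima was examined for the three signs of the spatial curvature. Leon and Franz-Silva \cite{LF} added a general coupling, a cosmological constant $\Lambda$ and a geometric term $G_0(a)$ representing curvature or shear. They proved that $(\rho_m,\dot\phi,G_0)\to0$ when $V$ has a single zero and $V'$ and $\chi'/\chi$ are suitably bounded, and they found the limit of $\phi$ under monotonicity conditions on $V$. In \cite{LKM}, bounds of order $1/t$ for $\rho_m$, $\dot\phi^2$ and $G_0$ are stated under the same hypotheses. None of these theorems gives the expansion law when the field approaches a \emph{Minkowski vacuum}, that is, a zero of $V+\Lambda$.

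That law is known for special wells. The mean equation of state in a monomial well was computed in \cite{Tur}, and rigorous asymptotics for a massive field were obtained in \cite{Ren}. For one coupled field at a non-degenerate minimum, the dominant source was determined in \cite{GM} for flat models and in \cite{GMP} for open models. One field with a monomial potential and a fluid was treated in \cite{AHU,ABM}, and averaging methods are developed in \cite{LM}. These works rely on an explicit description of the fast oscillation. With several fields, the vacua may form a singular set and the oscillation need not be integrable. The answer is not evident on physical grounds either, since oscillations in a non-convex well can have negative mean pressure and drive inflation \cite{DM}.

For closed models, it is observed in \cite{LF} that solutions near a zero minimum may recollapse. In Section 4 of \cite{GMP}, recollapse is conjectured to be unavoidable unless the minimum is positive.

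The present paper treats \emph{any number of fields, any non-negative analytic potential and any coupling}. The main result, Theorem \ref{main}, states that an expanding solution with bounded fields and $G_0\ge0$ either converges to a de Sitter point or obeys
\[
\frac13\le\liminf_{t\to\infty}tH\le\limsup_{t\to\infty}tH\le\frac2q .
\]
Here $q$ is the least of $3$ and the dilution exponents of the fluid and the geometric term. In the second case the limits of \cite{LF} are reached at the rate $t^{-2}$, which is optimal for the total energy. Theorem \ref{closed} confirms the conjecture of \cite{GMP} for low-energy solutions of analytic models with $\gamma>2/3$.

Both theorems rest on Theorem \ref{virial}, which replaces the Euler field $\phi/2$ of the harmonic potential by a vector field adapted to an arbitrary analytic well. Vector fields adapted to analytic potentials were used by Palamodov \cite{Pal} for the converse of the Lagrange--Dirichlet theorem; see \cite{BP,LD} for later work. That problem calls for a lower bound on the derivative of the field, whereas a sharp upper bound is needed here. The construction combines curve selection with the finiteness principle of Fefferman and Shvartsman \cite{FS}. The use of Helly's theorem and of the auxiliary convex sets $\Gamma$ and $\sigma$ follows the pattern of \cite{FIL,FS}. The de Sitter case adapts the argument of Haraux and Jendoubi \cite{HJ}. Convergence for one degree of freedom with prescribed damping was studied in \cite{CEG}.

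The model is set up in Section \ref{sec2}, and the theorems are proved in Section \ref{secmain}. Sections \ref{ex1}--\ref{ex3} contain examples and a counterexample. The scope of the results is discussed in Section \ref{disc}, and conclusions are drawn in Section \ref{concl}.

\section{Theorems on Asymptotic Behavior}\label{sec2}

Let $\phi=(\phi^1,\dots,\phi^n)$ be canonical fields with Einstein frame action
\[
\mathcal S=\int d^4x\sqrt{|g|}\Big[\tfrac12R-\tfrac12\nabla_\mu\phi\cdot\nabla^\mu\phi-V(\phi)-\Lambda+\chi^{-2}\mathcal L(\mu,\nabla\mu,\chi^{-1}g_{\alpha\beta})\Big],
\]
where $8\pi G=c=1$ and $\mathcal L$ describes a fluid with pressure $(\gamma-1)\rho_m$. Put
\[
U=V+\Lambda,\qquad Q=\tfrac12(4-3\gamma)\nabla\ln\chi,\qquad G_0=\kappa a^{-p}.
\]
The FLRW metrics have $(\kappa,p)=(-3k,2)$, and the Bianchi I metric has $(\kappa,p)=(\sigma_0^2,6)$. With $y=\dot\phi$ and $H=\dot a/a$, the equations are
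\begin{subequations}\label{sys}
\begin{align}
\dot H&=-\tfrac12\big(|y|^2+\gamma\rho_m\big)-\tfrac p6G_0,\label{ray}\\
\dot\rho_m&=-3\gamma H\rho_m-\rho_m\,Q\cdot y,\\
\dot y&=-3Hy-\nabla U+\rho_mQ,\label{kg}\\
3H^2&=\rho_m+\tfrac12|y|^2+U+G_0.\label{fr}
\end{align}
\end{subequations}
For $n=1$ this is the system of \cite{LF}. It is assumed throughout that $U,\chi\in C^2(\R^n)$, $U\ge0$, $\chi>0$, $\rho_m\ge0$, $0<\gamma\le2$ and $p>0$. Define
\[
\rho_\phi=\tfrac12|y|^2+U,\qquad P_\phi=\tfrac12|y|^2-U,\qquad \cE=\rho_\phi+\rho_m .
\]
Then, for a constant $\rho_0\ge0$,
\begin{equation}\label{en}
\dot\rho_\phi=-3H|y|^2+\rho_mQ\cdot y,\qquad \dot\cE=-3H\big(|y|^2+\gamma\rho_m\big),\qquad \rho_m=\rho_0\,a^{-3\gamma}\chi^{(3\gamma-4)/2}.
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Main Theorems}\label{secmain}

The first theorem needs no analyticity. It removes the bound on the coupling and the monotonicity conditions used in \cite{LF}.

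\begin{thm}\label{basic}
Let $\kappa\ge0$ and $H(0)>0$. The solution exists for all $t\ge0$, $H$ is positive and non-increasing with a limit $H_\infty\ge0$, and $a\to\infty$. Moreover:
\begin{enumerate}
\item If $\nabla U(\phi(t))$ is bounded, then $(\rho_m,y,G_0)\to0$.
\item If $n=1$ and $U$ vanishes identically on no interval, then $\phi$ has a limit in $[-\infty,+\infty]$. A finite limit is a critical point of $U$.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof}. Equations \eqref{ray} and \eqref{fr} give
\begin{equation}\label{low}
-\tfrac12\max\{6,p\}\,H^2\le\dot H\le0 .
\end{equation}
Thus $H$ stays positive and bounded, and so $y$ and $\rho_m$ are bounded. The solution is therefore global, and $H\ge c/(1+t)$ gives $a\to\infty$. By \eqref{ray}, $f=\frac12|y|^2+\rho_m$ is integrable. The coupling cancels in
\[
\dot f=-3H\big(|y|^2+\gamma\rho_m\big)-\nabla U\cdot y .
\]
In case (i), $\dot f$ is bounded, so $f\to0$.

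For (ii), suppose that $\phi$ has no limit. Then it crosses infinitely often an interval $I=[x_1,x_2]$ on which $U>0$. Since $\cE\to3H_\infty^2$, it follows that $0<U\le3H_\infty^2$ on $I$. By \eqref{en}, $\rho_m\to0$ along the times at which $\phi\in I$. If $U<3H_\infty^2$ somewhere on $I$, then $|y|\ge c$ during all late crossings of a subinterval, which contradicts $\int|y|^2dt<\infty$. Hence $U\equiv3H_\infty^2$ on $I$, and $y\to0$ along the times at which $\phi\in I$.

Let $\phi$ run within $I$ from $x_1$ to $x_2$ during $[t_1,t_2]$. Integration of \eqref{kg} shows that $\int_{t_1}^{t_2}Hy\,dt\to0$ as $t_1\to\infty$, because $\rho_m$ is integrable. But
\[
\int_{t_1}^{t_2}Hy\,dt=H(t_2)(x_2-x_1)-\int_{t_1}^{t_2}\dot H\,(\phi-x_1)\,dt\ge H_\infty(x_2-x_1)>0,
\]
a contradiction. Finally, if $\phi\to\phi_*\in\R$, then (i) gives $y\to0$ and $\dot y\to-U'(\phi_*)$, so $U'(\phi_*)=0$. $\blacksquare$

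\begin{cor}[Theorems 2.1--2.3 of \cite{LF}]
Let $n=1$, $\kappa\ge0$, $H(0)>0$, and let $V'$ be bounded wherever $V$ is bounded. Then $(\rho_m,y,G_0)\to0$ for every coupling. If $\phi V'(\phi)>0$ for $\phi\ne0$, then $\lim\phi\in\{-\infty,0,+\infty\}$. If $V'<0$ everywhere and $V\to+\infty$ as $\phi\to-\infty$, then $\phi\to+\infty$.
\end{cor}
\noindent\textbf{Proof}. Apply Theorem \ref{basic}, noting that $U(\phi(t))\le3H(0)^2$. $\blacksquare$

\medskip
The next theorem uses the following published results, together with the theorems of Helly and John.
\begin{enumerate}
\item[(T1)] Call a set or function \emph{definable} if it is given by a first-order formula in polynomials and in analytic functions restricted to compact balls. Definable functions are Borel. Each point in the closure of a definable set is the initial point of an analytic arc that lies in the set for $\tau>0$. A definable function of $E$ that tends to $0$ as $E\to0^+$ is $O(E^\beta)$ for some $\beta>0$ \cite{BM,DMi}.
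\item[(T2)] Let $F$ assign a non-empty compact convex subset of $\R^d$ to each point of a metric space. If $F$ has a $\lambda$-Lipschitz selection on every subset with at most $2^d$ points, then it has a $C_d\lambda$-Lipschitz selection on the whole space, where $C_d\ge1$ depends only on $d$ \cite[Theorem 1.1]{FS}.
\item[(T3)] The matrix square root is monotone \cite{Bha}. The map $M\mapsto(MM^T)^{1/2}$ is $\sqrt2$-Lipschitz in the Hilbert--Schmidt norm \cite{AY}. If $S=\mathrm{diag}(R_i)$ and $f$ is smooth, the derivative of $f(S)$ in a symmetric direction $S'$ has entries $\frac{f(R_i)-f(R_j)}{R_i-R_j}S'_{ij}$, the quotient being $f'(R_i)$ when $R_i=R_j$ \cite{Bha}.
\end{enumerate}

\begin{thm}[Virial field]\label{virial}
Let $U\ge0$ be real-analytic near a compact set $K\subset\R^n$, and let $\varepsilon>0$. There are $\beta,E_0>0$ such that, for each $E\in(0,E_0]$, some smooth vector field $X_E$ has the following properties on $K$:
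\begin{enumerate}
\item $|X_E|\le E^\beta$.
\item $|X_E\cdot\nabla U-U|\le\varepsilon E$ wherever $U\le E$.
\item At each point, $DX_E$ is within $\varepsilon$, in operator norm, of a symmetric matrix with spectrum in $[0,\frac12]$.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof}. Choose $\delta>0$ and a finite union $D$ of closed balls such that $D$ contains the $2\delta$-neighborhood of $K$ and $U$ is analytic near $D$. Since $U\ge0$, Taylor's formula at $x-2\nabla U(x)/A$, with $A$ large, gives
\begin{equation}\label{gl}
|\nabla U|^2\le AU\quad\text{on }D .
\end{equation}
Let $\Sigma=\{x\in D:U(x)\le E\}$, and let $B$ be the closed unit ball. Fix $\eta\in(0,1)$ and an integer $m\ge1/\eta$. In this proof $C$ depends only on $n$, and $E$ is as small as required. For $d>0$ put
\[
\ell(d)=\min\Big\{\tfrac12,\ \max\Big\{0,\frac{\ln d}{\ln E}\Big\}\Big\},\qquad b(d)=\frac{\lfloor2m\,\ell(d)\rfloor}{2m},
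\]
and set $b(0)=\frac12$. Then $|b-\ell|\le\eta/2$. The function $b$ is definable in $(d,E)$, since its steps are at $d=E^{j/2m}$.

\smallskip
\emph{Step 1: finitely many points.} Vectors $\xi_1,\dots,\xi_N$ at points $x_1,\dots,x_N\in D$ are called \emph{admissible of size $\mu$} if
\begin{subequations}\label{adm}
\begin{align}
|\xi_i|&\le\mu,\label{a1}\\
|\xi_i\cdot\nabla U(x_i)-U(x_i)|&\le\eta E\quad\text{whenever }x_i\in\Sigma,\label{a2}\\
\big|\xi_i-\xi_j-b(|x_i-x_j|)(x_i-x_j)\big|&\le\eta|x_i-x_j|.\label{a3}
\end{align}
\end{subequations}
These conditions are convex in the $\xi_i$. Fix $N=2+(2n+1)2^n$. The claim is that, for some $\beta\in(0,\frac12)$ and all small $E$, every $N$-tuple carries admissible vectors of size $E^\beta$.

First fix $\mu>0$, and suppose that tuples without admissible vectors of size $\mu$ exist for arbitrarily small $E$. By (T1) and compactness of $D$, there is an analytic arc $(E(\tau),x_1(\tau),\dots,x_N(\tau))$ of such data, with $E(\tau)$ vanishing at $\tau=0$ to some order $s\ge1$. An analytic scalar or vector function $f$ of order $r$ at $0$ satisfies
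\begin{equation}\label{ord}
\tau f'/s=(r/s)f+O(\tau|f|).
\end{equation}
Call $i$ and $j$ equivalent if $x_i-x_j$ has order greater than $s/2$, the order $\infty$ included. Choose a representative $i^*$ in the class of each $i$, the same for the whole class, and put
\[
\xi_i=\tau x_{i^*}'/s+\tfrac12(x_i-x_{i^*}).
\]
By \eqref{ord}, $\xi_i=\tau x_i'/s+o(\sqrt E)$. In particular $\xi_i\to0$, which gives \eqref{a1}.

If $x_i(\tau)\in\Sigma$ for arbitrarily small $\tau$, then $U(x_i)$ has order at least $s$. So \eqref{ord} gives $(\tau x_i'/s)\cdot\nabla U(x_i)=U(x_i)+o(E)$, and \eqref{a2} follows from \eqref{gl}.

If $i$ and $j$ are equivalent, then $b(|x_i-x_j|)=\frac12$ and the left side of \eqref{a3} is zero. Otherwise $x_i-x_j$ has order $r\le s/2$, and hence
\[
\xi_i-\xi_j=(r/s)(x_i-x_j)+o(|x_i-x_j|),\qquad \ell(|x_i-x_j|)\to r/s .
\]
This gives \eqref{a3}. The vectors are thus admissible for small $\tau$, a contradiction.

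It follows that the infimum of the sizes that work for all $N$-tuples tends to $0$ with $E$. It is a definable function of $E$, so the claim follows from (T1). From now on, admissible means admissible of size $E^\beta$.

\smallskip
\emph{Step 2: a rough global field.} Let $\mathcal Y$ be the set of $1$-Lipschitz maps $Y:D\to\R^n$ with
\begin{equation}\label{hom}
|Y|\le E^\beta/\eta\ \text{ on }D,\qquad|Y\cdot\nabla U|\le E\ \text{ on }\Sigma ,
\end{equation}
and let $\sigma(x)=\{Y(x):Y\in\mathcal Y\}$. This set is compact, convex and symmetric. By \eqref{gl} it contains $\sqrt{E/A}\,B$. Also,
\begin{equation}\label{slow}
\sigma(x')\subset\sigma(x)+|x-x'|B .
\end{equation}
Let $\Gamma(x)$ be the set of vectors at $x$ that can be completed to an admissible family on $(x,z)$ for every $2^n$-tuple $z$ in $D$. It is compact and convex.

Let $\xi,\xi'\in\Gamma(x)$. The difference of two admissible families, divided by $2\eta$, is $1$-Lipschitz and satisfies \eqref{hom} on the tuple. Apply (T2) to the set-valued map that equals $\{(\xi-\xi')/2\eta\}$ at $x$ and is given by \eqref{hom} at the other points. The resulting selection, divided by $C_n$, lies in $\mathcal Y$. Hence
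\begin{equation}\label{diam}
\Gamma(x)-\Gamma(x)\subset C\eta\,\sigma(x).
\end{equation}

Now fix $x,x'\in D$. For each $2^n$-tuple $z$, the values at $(x,x')$ of the admissible families on $(x,x',z)$ form a compact convex subset of $\R^{2n}$. By Step 1, any $2n+1$ of these sets meet. By Helly's theorem they all meet, which gives a pair in $\Gamma(x)\times\Gamma(x')$ satisfying \eqref{a3}. In particular $\Gamma(x)\neq\emptyset$.

Let $\xi(x)$ be the point of least norm in $\Gamma(x)$. The map $\xi$ is definable, hence Borel, and it satisfies \eqref{a1} and \eqref{a2}. Comparison with the pair just found, using \eqref{slow} and \eqref{diam}, gives
\[
\xi(x+h)-\xi(x)-b(|h|)h\in C\eta\big(\sigma(x)+|h|B\big).
\]
For $0<|h|\le r$ one has $|\ell(|h|)-\ell(r)|\,|h|\le|h|\ln(r/|h|)/|\ln E|\le\eta r$. Therefore
\begin{equation}\label{coc}
\xi(x+h)-\xi(x)-\ell(r)h\in C\eta\big(\sigma(x)+rB\big),\qquad|h|\le r .
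\end{equation}

\smallskip
\emph{Step 3: Lipschitz ellipsoids.} There is a $C$-Lipschitz map $S$ from $D$ to the positive definite symmetric matrices such that
\begin{equation}\label{ell}
C^{-1}\sigma(x)\subset S(x)B\subset C\sigma(x).
\end{equation}
To see this, use John's theorem to choose a positive definite $T(x)$ with $T(x)B\subset\sigma(x)\subset\sqrt n\,T(x)B$. Let $N_1=2^{n(n+1)/2}$, and consider the compact convex sets of symmetric matrices
\[
F(x)=\big\{S:\ S\ge T(x),\ \|T(x)^{-1}S\|\le n\sqrt{N_1}\big\}.
\]
Given $x_1,\dots,x_{N_1}$, choose $Y_{ij}\in\mathcal Y$ so that $Y_{ij}(x_i)$ is the $j$th column of $T(x_i)$. Let $M(x)$ be the $n\times nN_1$ matrix with columns $Y_{ij}(x)$, and put $\widetilde S=(MM^T)^{1/2}$. The set $\widetilde S(x)B$ is the image of a unit ball under $M(x)$, so it lies in $\sqrt{nN_1}\,\sigma(x)$. Moreover $\widetilde S(x_i)^2\ge T(x_i)^2$. By (T3), $\widetilde S$ is a $C$-Lipschitz selection of $F$ on these points.

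By (T2), $F$ has a $C$-Lipschitz selection $S$ on $D$. Since $\|T^{-1}S\|\le C$ and $\det(T^{-1}S)\ge1$, also $\|S^{-1}T\|\le C$. This proves \eqref{ell}.

\smallskip
\emph{Step 4: smoothing each direction at its own scale.} Let $\xi_r$ be the convolution of $\xi$ with a smooth radial probability kernel supported in $rB$, obtained by rescaling a fixed kernel. Let $\psi\ge0$ be smooth and supported in $[1,2]$, with $\int\psi(u)\,du/u=1$. On the $\delta$-neighborhood of $K$ define
\[
X(x)=\int_0^\infty\psi\big(S(x)/r\big)\,\xi_r(x)\,\frac{dr}r .
\]
The eigenvalues of $S$ lie between $C^{-1}\sqrt{E/A}$ and $CE^\beta/\eta<\delta$. So only a compact range of $r<\delta$ contributes, and $X$ is locally Lipschitz. Note that
\begin{equation}\label{one}
\int_0^\infty\psi(S/r)\,\frac{dr}r=I .
\end{equation}

Fix $x$ and a unit vector $v$. Take components in an orthonormal eigenbasis of $S(x)$, with eigenvalues $R_i$. Integration of \eqref{coc} against the kernel and against its derivative gives, by \eqref{ell},
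\begin{equation}\label{comp}
|(\xi_r-\xi)_i|\le C\eta(R_i+r),\qquad\big|(\partial_v\xi_r-\ell(r)v)_i\big|\le C\eta\,\frac{R_i+r}{r}.
\end{equation}
The factor $\psi(R_i/r)$ vanishes unless $R_i/2\le r\le R_i$. Hence $|(X-\xi)_i|\le C\eta R_i$, that is, $X(x)-\xi(x)\in C\eta\,\sigma(x)$. By \eqref{adm} and \eqref{hom},
\begin{equation}\label{val}
|X|\le CE^\beta,\qquad|X\cdot\nabla U-U|\le C\eta E\ \text{ on }\Sigma .
\end{equation}

At almost every $x$ the map $S$ is differentiable, and \eqref{one} gives
\[
\partial_vX=\int_0^\infty\psi(S/r)\,\partial_v\xi_r\,\frac{dr}r+\int_0^\infty\partial_v\big[\psi(S/r)\big]\,(\xi_r-\xi)\,\frac{dr}r .
\]
By \eqref{comp}, the first term is within $C\eta$ of $Zv$, where $Z=\int\psi(S/r)\ell(r)\,dr/r$. The matrix $Z$ is symmetric, with spectrum in $[0,\frac12]$.

In the second term, (T3) shows that the $(i,j)$ entry of $\partial_v[\psi(S/r)]$ is
\[
\frac{\psi(R_i/r)-\psi(R_j/r)}{R_i-R_j}\,(\partial_vS)_{ij}.
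\]
It vanishes unless $r\in[R_i/2,R_i]\cup[R_j/2,R_j]$. It is bounded by $C/R$, where $R=\max\{R_i,R_j\}$. This follows from the mean value theorem if $R_i/R_j\in[\frac12,2]$, and from $|R_i-R_j|\ge R/2$ otherwise. For these $r$, \eqref{comp} gives $|(\xi_r-\xi)_j|\le C\eta R$. The set of such $r$ has $dr/r$-measure at most $2\ln2$, so the second term is at most $C\eta$.

Thus $\|DX-Z\|\le C\eta$ almost everywhere. Choose $\eta$ with $C\eta\le\varepsilon/2$, and mollify $X$ at a sufficiently small scale. Property (iii) is preserved because it is a convex condition. Properties (i) and (ii) follow from \eqref{val} after decreasing $\beta$ and $E_0$. $\blacksquare$

\medskip
Along solutions, Theorem \ref{virial} says that the pressure of the fields is non-negative up to a total derivative and small errors.

\begin{lem}\label{W}
Let $U$ be analytic near a compact set $K$, and let $\varepsilon\in(0,1)$. There are $\beta,E_1,C>0$ and a function $W(\phi,y)$ with the following property. Along any solution of \eqref{sys}, while $\phi\in K$ and $\rho_\phi<E_1$, the function $W$ is locally Lipschitz in $t$ and, almost everywhere,
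\begin{equation}\label{Wineq}
|W|\le C\rho_\phi^{1/2+\beta},\qquad\dot W\le P_\phi+\varepsilon\rho_\phi+C\rho_\phi^\beta\big(|H|\sqrt{\rho_\phi}+\rho_m\big).
\end{equation}
Consequently $J=H+W/2$ satisfies
\begin{equation}\label{J}
\dot J\le-\tfrac16\big[3(1-\varepsilon)\rho_\phi+3\gamma\rho_m+pG_0\big]+C\rho_\phi^\beta\big(|H|\sqrt{\rho_\phi}+\rho_m\big).
\end{equation}
\end{lem}

\noindent\textbf{Proof}. Apply Theorem \ref{virial} with $\varepsilon/6$, and let $E_1=E_0/4$. Choose a smooth $\theta\ge0$ supported in $[\frac14,1]$ with $\sum_{j\in\mathbb Z}\theta(2^ju)=1$ for $u>0$. Put
\[
X(\phi,u)=\sum_j\theta(2^ju)\,X_{2^{-j}}(\phi),\qquad W=y\cdot X(\phi,\rho_\phi),
\]
with $W=0$ when $\rho_\phi=0$. Then $|X|+u|\partial_uX|\le Cu^\beta$, which gives the bound on $|W|$. Where $\rho_\phi>0$,
\[
\dot W=y\cdot(D_\phi X)y-X\cdot\nabla U+X\cdot(\rho_mQ-3Hy)+\dot\rho_\phi\;y\cdot\partial_uX .
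\]
Every term present in the sum has $U\le\rho_\phi\le2^{-j}\le4\rho_\phi$. The first two terms of $\dot W$ are therefore at most
\[
\big(\tfrac12+\tfrac\varepsilon6\big)|y|^2-U+\tfrac{4\varepsilon}6\rho_\phi\le P_\phi+\varepsilon\rho_\phi .
\]
By \eqref{en}, the other two are bounded by the last term of \eqref{Wineq}. The same formula bounds $|\dot W|$ locally. Since $W$ is continuous and vanishes where $\rho_\phi=0$, it is locally Lipschitz, with $\dot W=0$ almost everywhere on that set. Inequality \eqref{J} follows from \eqref{ray} and $|y|^2=\rho_\phi+P_\phi$. $\blacksquare$

\medskip
For $\kappa\ge0$ define
\[
q=\min\{3,\ 3\gamma,\ p\},
\]
where $3\gamma$ is omitted if $\rho_m\equiv0$, and $p$ is omitted if $\kappa=0$. The fluid is called \emph{leading} if it is present and $3\gamma=q$. The geometric term is called leading if it is present and $p=q$.

\begin{thm}[Main theorem]\label{main}
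Suppose that:
\begin{enumerate}
\item $\kappa\ge0$, $p\le6$ and $H(0)>0$.
\item $\phi(t)$ stays in a compact set $K\subset\R^n$ near which $U$ is real-analytic.
\end{enumerate}
Then exactly one of the following holds.
\begin{enumerate}
\item[(I)] $H\to H_\infty>0$. The curve $\phi(t)$ has finite length and converges to a critical point $\phi_*$ with $U(\phi_*)=3H_\infty^2$.
\item[(II)] $H\to0$. In this case:
\begin{enumerate}
\item[(a)] $\frac13\le\liminf tH\le\limsup tH\le\frac2q$. In particular, $\rho_m+|y|^2+U+G_0=O(t^{-2})$.
\item[(b)] If $q<3$, then $tH\to2/q$, and $t^{-2/q}a$ has a finite positive limit. The sum of the leading sources, divided by $3H^2$, tends to $1$.
\item[(c)] If $q<3$, and either the fluid is not leading or $Q\equiv0$, then $\rho_\phi=O(t^{-2-\delta})$ for some $\delta>0$. The curve $\phi(t)$ has finite length and converges to a zero of $U$.
\end{enumerate}
\end{enumerate}
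\end{thm}

Hypothesis (ii) holds for every solution if $U$ is analytic and $U\to\infty$ as $|\phi|\to\infty$.

\medskip
\noindent\textbf{Proof}. By Theorem \ref{basic}, $H\to H_\infty\ge0$.

\emph{Case (I).} Let $H_\infty>0$ and $U_\infty=3H_\infty^2$. By \eqref{en}, $\rho_m+|G_0|\le Ce^{-\lambda t}$ for some $\lambda>0$, and $|y|^2$ is integrable. Since $\dot y$ is bounded, $y\to0$ and $U\to U_\infty$. The \L ojasiewicz gradient inequality \cite{BM} and the compactness of $K$ give $\theta\in(\frac12,1)$ such that $|U-U_\infty|^\theta\le C|\nabla U|$ for large $t$. Put
\[
L=\rho_\phi-U_\infty+\eta\,y\cdot\nabla U+e^{-\lambda t},\qquad\mathcal D=|y|^2+|\nabla U|^2+e^{-\lambda t}.
\]
Then
\[
\dot L=-3H|y|^2+\rho_mQ\cdot y+\eta\big[y\cdot(D^2U)y-|\nabla U|^2+(\rho_mQ-3Hy)\cdot\nabla U\big]-\lambda e^{-\lambda t}.
\]
For small $\eta>0$ and large $t$, Young's inequality gives $\dot L\le-c\mathcal D$. As $L\to0$, it follows that $L>0$. Since $\mathcal D$ is bounded, $L\le C\mathcal D^{1/(2\theta)}$. Therefore $-\frac d{dt}L^{1-\theta}\ge c\sqrt{\mathcal D}$. Hence $|y|$ and $|\nabla U|$ are integrable, which proves (I).

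\emph{Case (II)(a).} The lower bound follows from \eqref{low}. Every term on the right of \eqref{fr} is $O(H^2)$. So Lemma \ref{W} applies for large $t$, and it gives $J=H(1+O(H^{2\beta}))$ and
\begin{equation}\label{J2}
\dot J\le-\tfrac16\big[3(1-\varepsilon)\rho_\phi+3\gamma\rho_m+pG_0\big]+CH^{2+2\beta}.
\end{equation}
The bracket is at least $3(1-\varepsilon)qH^2$. Thus $\frac d{dt}(1/J)\ge\frac12(1-\varepsilon)q-o(1)$. Integrate, and let $\varepsilon\to0$.

\emph{Case (II)(b).} Fix $\varepsilon$ with $3(1-\varepsilon)>q$. Write $3H^2=\rho_1+\rho_2$, where $\rho_1$ is the sum of the leading sources, and put $\Omega_2=\rho_2/3H^2$. The bracket in \eqref{J2} is at least $3qH^2+\nu\rho_2$ for some $\nu>0$. Hence, for large $t$,
\[
\frac d{dt}\ln\big(a^{q/2}J\big)\le-\frac\nu4H\Omega_2+CH^{1+2\beta}.
\]
The last term is integrable by (a). Also $a^q\rho_1\ge c$, by \eqref{en} and the compactness of $K$, so $a^{q/2}J$ is bounded below by a positive constant. It follows that $a^{q/2}H$ has a finite positive limit and that $\int\Omega_2\,d\ln a<\infty$.

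The derivatives of $\rho_\phi$, $\rho_m$, $G_0$ and $H^2$ are all $O(H^3)$. So $\Omega_2$ is Lipschitz in $\ln a$, and therefore $\Omega_2\to0$. Finally, $\frac d{dt}a^{q/2}=\frac q2a^{q/2}H$ has a positive limit, which gives the two expansion laws.

\emph{Case (II)(c).} Let $u=\cE$ if the fluid is not leading, and $u=\rho_\phi$ otherwise, in which case $Q\equiv0$. Keep $\varepsilon$ as in (b), and put $\tilde u=u+3HW=u+O(H^{2+2\beta})$. For every $q'>q$ sufficiently close to $q$, \eqref{en} and \eqref{Wineq} give
\[
\frac{d\tilde u}{dt}\le-q'H\tilde u+CH^{3+2\beta}.
\]
Choose $q'$ with $2q'/q<2+2\beta$. By (b), $a^{q'}H^{3+2\beta}$ is integrable, so $a^{q'}\tilde u$ is bounded above. Thus $u=O(t^{-2q'/q})$, and $|y|=O(t^{-q'/q})$ is integrable. $\blacksquare$

\medskip
The dominance results for a quadratic well now extend to all analytic wells. Write $\Omega_m=\rho_m/3H^2$ and $\Omega_k=-k/(aH)^2$, and consider a solution of type (II).
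\begin{enumerate}
\item[(A)]
\begin{cor}[Open models; compare Theorem 3.1 of \cite{GMP}]
Let $k=-1$. If $\gamma>\frac23$ or $\rho_m\equiv0$, then $\Omega_k\to1$, $a/t\to1$, and the fields converge to a single vacuum. If $\gamma<\frac23$ and $\rho_m>0$, then $\Omega_m\to1$.
\end{cor}
\textbf{Proof}. Here $q=2$ in the first case and $q=3\gamma$ in the second. Apply (b) and (c), noting that $\Omega_k=\dot a^{-2}$. $\blacksquare$
\item[(B)]
\begin{cor}[Flat and Bianchi I models; compare Theorem 2 of \cite{GM}]
If $\gamma<1$ and $\rho_m>0$, then $\Omega_m\to1$ and $tH\to2/(3\gamma)$. Otherwise $\limsup tH\le\frac23$ and $\dot a\to0$, so the expansion cannot remain accelerated.
\end{cor}
\textbf{Proof}. In the first case $q=3\gamma$, and (b) applies. In the second $q=3$, and (a) gives $aH\le t^{-1/3+o(1)}$. $\blacksquare$
\end{enumerate}

\subsubsection{Case of positive curvature}

When $\kappa<0$, $H$ is no longer monotone. Its role is taken over by $J$.

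\begin{thm}\label{closed}
Suppose that:
\begin{enumerate}
\item $\kappa<0$, $p<3$, and either $p<3\gamma$ or $\rho_m\equiv0$. For $k=+1$ this means $\gamma>\frac23$ or no fluid.
\item $U$ is real-analytic near a compact set $K\subset\R^n$.
\end{enumerate}
Then there is $\cE_1>0$, independent of the solution, such that no solution satisfies $\phi\in K$ and $\cE\le\cE_1$ throughout its future.
\end{thm}

\noindent\textbf{Proof}. Suppose that a solution does. It is global, since $3H^2=\cE-|G_0|\le\cE_1$. Choose $q'>p$ and $\varepsilon,\nu>0$ so that $q'+\nu\le3(1-\varepsilon)$ and, if the fluid is present, $q'+\nu\le3\gamma$. As $G_0<0$, the bracket in \eqref{J} is at least
\[
\nu\cE+q'(\cE+G_0)=\nu\cE+3q'H^2 .
\]
The last term of \eqref{J} is at most $C\cE^{1+\beta}$. For small $\cE_1$, therefore,
\begin{equation}\label{J3}
\dot J\le-\tfrac{q'}2H^2-\tfrac\nu{12}\cE .
\end{equation}
Since $|J|\le C\sqrt\cE$ is bounded, $\cE$ is integrable. By \eqref{en}, $|\dot\cE|\le6|H|\cE\le2\sqrt3\,\cE^{3/2}$. Hence $\cE\to0$ and $J\to0$. The same bound shows that $\cE^{-1/2}$ is $\sqrt3$-Lipschitz, so
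\[
J(t)\ge\frac\nu{12}\int_t^\infty\cE\,ds\ge\frac\nu{12}\int_0^\infty\frac{ds}{\big(\cE(t)^{-1/2}+\sqrt3\,s\big)^2}=\frac{\nu\sqrt{\cE(t)}}{12\sqrt3}.
\]
Thus $W=o(J)$, $H=J(1+o(1))>0$ and $\cE\le CJ^2$. Using $\cE\ge3H^2$ in \eqref{J3} gives, for large $t$,
\[
\frac d{dt}\ln\big(a^{q'/2}J\big)\le\frac{q'}2H\Big(1-\frac HJ\Big)-\frac{\nu H^2}{4J}\le0 .
\]
Consequently $|\kappa|a^{-p}\le\cE\le Ca^{-q'}$. Since $q'>p$, the scale factor is bounded. This contradicts $|\kappa|a^{-p}\le\cE\to0$. $\blacksquare$

\begin{cor}
Under the hypotheses of Theorem \ref{closed}:
\begin{enumerate}
\item If $U>0$ on $\partial K$, then every solution starting in $K$ with sufficiently small $\cE$ later contracts. Its energy density rises above a level that does not depend on the initial data.
\item If a solution has $H\ge0$ and $\phi\in K$ for all $t\ge0$, and $a\to\infty$, then it converges to a de Sitter point as in Theorem \ref{main}(I).
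\end{enumerate}
\end{cor}
\noindent\textbf{Proof}. For (i), take $\cE_1<\min_{\partial K}U$. The fields cannot leave $K$ while $\cE\le\cE_1$, so $\cE$ exceeds $\cE_1$ at some time. By \eqref{en}, $\cE$ can increase only when $H<0$. For (ii), $\cE$ is non-increasing, so its limit is at least $\cE_1$ by Theorem \ref{closed}. As $G_0\to0$, $H$ has a positive limit. The proof of (I) did not use the sign of $\kappa$. $\blacksquare$

\subsection{Harmonic potential $U=\frac12|\phi|^2$}\label{ex1}

Take a flat model without fluid. Here $3H^2=\rho_\phi$, and $U$ has no positive critical value, so $H\to0$. The function $W=\frac12y\cdot\phi=O(H^2)$ satisfies $\dot W=P_\phi-3HW$. Hence $\dot J=-\frac32H^2+O(H^3)$, and $tH\to\frac23$, in agreement with \cite{Ren}. The upper bound in (a) is therefore attained for $q=3$. At $\phi=0$ this potential also shows that the constant $\frac12$ in Theorem \ref{virial} cannot be lowered, since a smaller constant would give a smaller limit for $tH$.

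Next take $k=+1$, $Q\equiv0$, $\phi\equiv0$ and $\gamma\le\frac23$. For large $\rho_0$, \eqref{fr} has solutions that expand forever with $\cE\to0$. So the condition $\gamma>\frac23$ in Theorem \ref{closed} is necessary.

\subsection{An analytic potential with a circle of vacua}\label{ex2}

In this section and the next, $n=2$, there is no fluid, and $(r,\vartheta)$ are polar coordinates in field space. Differentiating \eqref{fr} and using \eqref{ray} gives $y\cdot(\dot y+3Hy+\nabla U)=0$. So when $\dot r\neq0$, it suffices to check \eqref{ray}, \eqref{fr} and the angular equation
\begin{equation}\label{ang}
\partial_\vartheta U=-a^{-3}\frac d{dt}\big(a^3r^2\dot\vartheta\big).
\end{equation}

Let $g(u)=u-u^2+O(u^3)$ be the analytic solution of $g'=6ug+(1+u)^{-2}$ with $g(0)=0$. Near the circle $r=1$, with $u=r-1$, put
\[
U=3g-18u^2g-\frac{3u}{(1+u)^2}=3u^2+O(u^3).
\]
Extend $U$ smoothly and positively to the rest of the plane. For $k=0$ and large $a$, set
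\[
u=a^{-6},\qquad H^2=g(u),\qquad\dot\vartheta=\sqrt6\,a^{-3}r^{-2}.
\]
Then $|y|^2=36u^2g+6u/(1+u)^2=-2\dot H$, and \eqref{fr} and \eqref{ang} hold. This solution has $tH\to\frac13$ and $\vartheta\to\infty$. The lower bound in (a) is thus attained, and the convergence in (c) can fail when $q=3$.

\subsection{A smooth spiral potential}\label{ex3}

Fix $\alpha>1$ and $k\in\{-1,0,1\}$. For large $s$ define
\begin{align*}
w(s)&=\big(2\alpha+2ke^{-2(\alpha-1)s}-s^{-4}\big)^{1/2},&\Theta'(s)&=s\,w(s),\\
F_0(s)&=(3\alpha^2-\alpha)e^{-2s}+2ke^{-2\alpha s},&F_1(s)&=-e^{-2s}\big[(3\alpha-1)w/s+(w/s)'\big].
\end{align*}
For small $r$, with $s=1/r$, put
\[
U=F_0(s)+F_1(s)\sin\big(\vartheta-\Theta(s)\big),\qquad U(0)=0 .
\]
Every Cartesian derivative of $U$ is bounded by a power of $s$ times $e^{-2s}$, so $U$ is $C^\infty$ at the origin. Since $F_1/F_0\to0$, $U$ is positive for small $r>0$. Extend it to a smooth function that is positive away from the origin and tends to infinity with $r$. For large $t$ let
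\[
a=t^\alpha,\qquad r=1/\ln t,\qquad\vartheta=\Theta(\ln t).
\]
Then $|y|^2=2\alpha t^{-2}+2kt^{-2\alpha}$, which is \eqref{ray}. Along this curve $U=F_0$, which is \eqref{fr}, and $\partial_\vartheta U=F_1$, which is \eqref{ang}.

The fields converge to the unique Minkowski vacuum while the expansion accelerates forever, with $tH=\alpha$ arbitrarily large. For $C^\infty$ potentials, therefore, there is no universal upper bound on $tH$, open models need not approach the Milne universe, and closed models need not recollapse.

\section{Discussion}\label{disc}

The theorems of \cite{LF} give the limits of the dynamical variables for one field. Theorem \ref{basic} obtains these limits under weaker hypotheses. For analytic potentials, Theorem \ref{main} adds the optimal expansion law at a Minkowski vacuum, for any number of fields and any coupling. In that case it improves the order $1/t$ stated in \cite{LKM} to $1/t^2$. No assumption is made on the Hessian, on resonances, or on the shape of the set of vacua.

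The physical content is Lemma \ref{W}: at low energy, analytic fields cannot act on average as a source softer than dust. The oscillating inflation of \cite{DM} must therefore end before a Minkowski vacuum of an analytic potential is reached. Each generalized harmonic potential of \cite{LF} is analytic and tends to infinity with $|\phi|$, so Theorems \ref{main} and \ref{closed} apply to it whenever $V+\Lambda\ge0$.

Some questions are not settled here. The limit of $tH$ is not determined when $q=3$, where Sections \ref{ex1} and \ref{ex2} show that it depends on the model. Convergence of the fields along a continuum of vacua is not proved when a non-minimally coupled fluid is leading. Theorem \ref{closed} forces contraction up to a fixed density, but it does not exclude a later bounce. Finally, the constants $\beta$, $E_0$ and $\cE_1$ come from curve selection and are not explicit.

\section{Conclusions}\label{concl}

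A virial inequality with the harmonic constant holds near the zeros of every non-negative analytic potential. For expanding flat, open and Bianchi I cosmologies with bounded fields, it leaves two possible futures: convergence to a de Sitter point, or expansion with $H$ of order $1/t$ between sharp bounds. For closed cosmologies with $\gamma>2/3$, it makes recollapse near a Minkowski vacuum unavoidable. Both conclusions can fail for potentials that are only smooth.

\end{document}
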